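\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tn}[1]{\lVert #1\rVert_{\T}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title[Interval spectrum for separable almost Mathieu operators]{An elementary proof of interval spectrum for separable almost Mathieu operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A.~Takase proved that separable multidimensional almost Mathieu operators with Diophantine frequencies have interval spectrum at small coupling.
We prove this theorem using Floquet theory and determinants of tridiagonal matrices.
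No KAM scheme, gap labeling, or Gap Lemma is needed.
The proof gives an explicit bound on the couplings and also covers some Liouville frequencies.
A separate short argument recovers Takase's extension to analytic potentials.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Given a coupling $\lambda\in\R$, a frequency $\alpha\in\T\coloneqq\R/\Z$, and a phase $\omega\in\T$, the \textit{almost Mathieu operator} acts on $\ell^2(\Z)$ by
\[
[H_{\lambda,\alpha,\omega}\psi](n)=\psi(n+1)+\psi(n-1)+2\lambda\cos(2\pi(n\alpha+\omega))\psi(n).
\]
It models a lattice electron in a magnetic field.
Its spectrum $\Sigma_{\lambda,\alpha,\omega}$ is a Cantor set whenever $\lambda\ne0$ and $\alpha$ is irrational; the proof was completed by A.~Avila and S.~Jitomirskaya in 2009 \cite{AJ}.

For $d\ge2$, let $\widehat H$ act on $\ell^2(\Z^d)$ by
\[
[\widehat H\psi](n)=\sum_{k=1}^d\Big(\psi(n+e_k)+\psi(n-e_k)+2\lambda_k\cos(2\pi(n_k\alpha_k+\omega_k))\psi(n)\Big),
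\]
where $e_1,e_2,\ldots$ always denote standard basis vectors.
Its spectrum is $\widehat\Sigma=\Sigma_{\lambda_1,\alpha_1,\omega_1}+\cdots+\Sigma_{\lambda_d,\alpha_d,\omega_d}$.
Write $\tn{x}\coloneqq\operatorname{dist}(x,\Z)$, and call $\alpha$ \textit{Diophantine} if there are $c,\tau>0$ with $\tn{n\alpha}\ge cn^{-\tau}$ for all $n\ge1$.
In 2020 A.~Takase showed that the gaps of the summands disappear in the sum.

\begin{thm}[A.~Takase {\cite[Theorems 1.2 and 3.3]{Takase}}]\label{thm:T}
Let $\alpha_1,\ldots,\alpha_d$ be Diophantine.
Then for some $\varepsilon>0$ depending only on these frequencies, $\widehat\Sigma$ is an interval whenever $0<|\lambda_k|<\varepsilon$ for all $k$.
\end{thm}

\noindent
The dependence of $\varepsilon$ on the frequencies cannot be removed: J.~Bourgain showed in 2002 \cite{Bourgain} that at any fixed common coupling $\lambda>0$ there are Diophantine frequencies for which $\widehat\Sigma$ has gaps.

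Our purpose is to give an elementary proof of Theorem~\ref{thm:T}.
Define
\[
\kappa(\alpha)\coloneqq\inf_{n\ge1}\tn{n\alpha}^{1/n}\in[0,\tfrac12].
\]
A Diophantine frequency has $\kappa(\alpha)\ge c2^{-\tau}>0$, so our main theorem contains Theorem~\ref{thm:T}.

\begin{thm}[Main Theorem]\label{thm:main}
If $\kappa(\alpha_k)>0$ and $|\lambda_k|\le(\kappa(\alpha_k)/4)^8$ for all $k$, then $\widehat\Sigma$ is an interval.
\end{thm}

The proof in \cite{Takase} shows that the summands have large thickness and applies Astels' version \cite{Astels} of the Newhouse Gap Lemma.
Thickness requires control of every gap.
This control comes from gap labeling and from two consequences of quantitative almost reducibility: H\"older continuity of the integrated density of states \cite{CCYZ} and exponential decay of the gap lengths \cite{LYZZ}.

We estimate only the total length of the gaps near the two ends of the spectrum.
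For a nonempty compact set $K\subseteq\R$, write $K^-\coloneqq\min K$ and $K^+\coloneqq\max K$, and let $|\cdot|$ denote Lebesgue measure.
Call $K$ \textit{edge-dense} if $K^+-K^-\le5$ and
\[
|K\cap[K^+-t,K^+]|\ge\tfrac34t,\qquad|K\cap[K^-,K^-+t]|\ge\tfrac34t\qquad(0<t\le4).
\]
A sum of edge-dense sets is an interval by the pigeonhole principle.
To prove edge density we pass to a periodic approximant, whose gaps are the energies at which an eigenvalue counting function is even.
In the Fourier basis the operator splits into four tridiagonal blocks, which nearly coincide in pairs.
Interlacing then bounds the integral of $ds/s$ over all gaps, where $s$ is the distance to the edge, in terms of four ratios of determinants.
Positivity of the ground state shows that these ratios are close to $1$.
This one estimate handles all scales $t$ together.

Takase also extends Theorem~\ref{thm:T} to analytic potentials \cite[Theorem 1.6]{Takase}.
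Edge density gives this extension too.
For $v(x)=\sum_{k\in\Z^b}\hat v(k)e^{2\pi ik\cdot x}$, put $\|v\|_h\coloneqq\sum_k|\hat v(k)|e^{h|k|}$, where $|k|$ is the $\ell^1$ norm; $v$ is analytic exactly when this is finite for some $h>0$.

\begin{thm}\label{thm:analytic}
Let $h,c,\tau>0$, and let $\alpha\in\T^b$ satisfy $\tn{k\cdot\alpha}\ge c|k|^{-\tau}$ for all $k\in\Z^b\setminus\{0\}$.
There is $\varepsilon=\varepsilon(b,c,\tau,h)>0$ such that for real-valued $v$ with $\|v\|_h\le\varepsilon$, the Schr\"odinger operator on $\ell^2(\Z)$ with potential $v(n\alpha+\omega)$ has edge-dense spectrum.
Hence a separable operator generated by $d\ge2$ such operators has interval spectrum.
\end{thm}

\noindent
This theorem is not used for Theorem~\ref{thm:main}.
Its proof, given in full, replaces the determinants by a Newton iteration in which no resonances occur.
The following remarks describe related work and the sources of our tools.
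\begin{enumerate}[(a)]
\item
X.~Li \cite{Li} carried the thickness argument over to Gevrey potentials by a refined KAM scheme.
At critical coupling $\widehat\Sigma$ can be a Cantor set, as shown by B.~Helffer, Q.~Liu, Y.~Qu, and Q.~Zhou \cite{HLQZ}.
Our argument bypasses Takase's theorem that the thickness tends to infinity as $\lambda\to0$, and does not reprove it.
\item
For irrational $\alpha$, the condition $\kappa(\alpha)>0$ says that $\limsup_n\frac1n\log(1/\tn{n\alpha})<\infty$.
Some Liouville numbers satisfy it, so Theorem~\ref{thm:main} partly answers a question in \cite{Takase}.
Gap estimates for such frequencies are due to W.~Liu and Y.~Shi \cite{LS}.
Local lower bounds on the measure of the spectrum are deduced from gap estimates in \cite{LYZZ,LS}.
\item
The closest antecedent of our method is the work of J.~Avron, P.~van~Mouche, and B.~Simon \cite{AvMS}, following D.~Thouless \cite{Thouless}.
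They obtain the total measure of periodic spectra by comparing even and odd eigenfunctions.
A.~Gorodetski and V.~Kleptsyn \cite{GK} extended this to integrals of test functions that are analytic near the spectrum.
We use the same splitting, after the change of basis known as Aubry duality.
Our weight $1/s$ is singular at the edge, and the additional step is the bound on minors in Lemmas~\ref{lem:minors} and~\ref{lem:ground}.
\item
The pigeonhole argument is the one behind Steinhaus' theorem on sumsets.
Lemma~\ref{lem:sines} uses Euler's $q$-exponential identity as G.~H.~Hardy and J.~E.~Littlewood did \cite{HL}.
Comparison with the Laplacian through a positive ground state is classical; see \cite{KS}.
Lemma~\ref{lem:bloch} is a version of the Dinaburg--Sinai theorem \cite{DS} that is uniform up to the edge (for the edge itself see S.~Kozlov \cite{Kozlov}), and its Newton step follows M.~Levi and J.~Moser \cite{LM}.
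\end{enumerate}
Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:main} reduces the main theorem to one lemma, which is proved in Section~\ref{sec:lemma}.
Section~\ref{sec:analytic} treats analytic potentials.

\section{Preliminaries}\label{sec:prelim}
\noindent
We write $[\Delta\psi](n)=\psi(n+1)+\psi(n-1)$, and $\sigma(H)$ for the spectrum of $H$.

\subsection{Separable and Quasiperiodic Potentials}\label{sub:qp}
For bounded real $V_1,\ldots,V_d$, the Schr\"odinger operator on $\ell^2(\Z^d)$ with potential $V_1(n_1)+\cdots+V_d(n_d)$ has spectrum $\sigma(\Delta+V_1)+\cdots+\sigma(\Delta+V_d)$; see \cite{DG}.

For irrational $\alpha$ the set $\Sigma_{\lambda,\alpha,\omega}$ does not depend on $\omega$; see \cite{Simon}.
We have $H_{-\lambda,\alpha,\omega}=H_{\lambda,\alpha,\omega+1/2}$, and multiplication by $(-1)^n$ conjugates this operator to $-H_{\lambda,\alpha,\omega}$.
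Therefore
\begin{equation}\label{eq:sym}
\Sigma_{\lambda,\alpha,\omega}=\Sigma_{|\lambda|,\alpha,0}=-\Sigma_{|\lambda|,\alpha,0}.
\end{equation}

\subsection{Periodic Potentials}
Parts (i) and (ii) below are Floquet theory \cite[Chapter 7]{Teschl}, and part (iii) is the Perron--Frobenius theorem.

\begin{thm}\label{thm:floquet}
Let $H=\Delta+V$ with $V$ real and $q$-periodic.
Let $E_1\ge\cdots\ge E_{2q}$ be the eigenvalues of $H$ on the space of $2q$-periodic sequences.
\begin{enumerate}[(i)]
\item The spectrum of $H$ on $\ell^2(\Z)$ is $\sigma(H)=\bigcup_{j=1}^q[E_{2j},E_{2j-1}]$.
\item For $x\in\sigma(H)$, the equation $H\psi=x\psi$ has a nonzero solution such that $|\psi|$ is $q$-periodic.
\item The eigenvalue $E_1$ is simple and has a strictly positive eigenvector.
\end{enumerate}
\end{thm}

\subsection{Counting Eigenvalues}\label{sub:count}
For a real symmetric matrix $X$, let $N_X(s)$ be the number of its eigenvalues in $(-\infty,s]$.
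The min-max principle has three consequences.
If $X\le Y$, then $N_X\ge N_Y$.
If $0\le X\le Y$, then $\det X\le\det Y$.
If $X$ is obtained from $Y$ by deleting the first row and column, then $N_X\le N_Y\le N_X+1$.
Also, for an $n\times n$ matrix with $0<X\le R$,
\begin{equation}\label{eq:logdet}
\int_0^RN_X(s)\,\frac{ds}s=\log\frac{R^n}{\det X}.
\end{equation}

\section{Proof of Main Theorem}\label{sec:main}

\begin{lem}\label{lem:sum}
If $K_1,\ldots,K_d$ are edge-dense and $d\ge2$, then $K_1+\cdots+K_d$ is an interval.
\end{lem}

\begin{proof}
Let $K_1^-+K_2^-<x<K_1^++K_2^+$.
One of these two bounds is within $5$ of $x$, so by symmetry we may assume $t\coloneqq K_1^++K_2^+-x\le5$.
The sets
\[
K_1\cap[K_1^+-t,K_1^+]\qquad\text{and}\qquad x-\big(K_2\cap[K_2^+-t,K_2^+]\big)
\]
lie in $[K_1^+-t,K_1^+]$, and each has measure at least $\frac34\min\{t,4\}>t/2$.
Hence they meet, and $x\in K_1+K_2$.
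Thus $K_1+K_2$ is an interval, of length at least $|K_1|+|K_2|\ge6$.
Adding a compact set of diameter at most $5$ to an interval of length at least $6$ gives another such interval.
\end{proof}

\begin{lem}\label{lem:edge}
If $\kappa(\alpha)>0$ and $|\lambda|\le(\kappa(\alpha)/4)^8$, then $\Sigma_{\lambda,\alpha,\omega}$ is edge-dense.
\end{lem}

\noindent
We postpone the proof to Section~\ref{sec:lemma}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By subsection~\ref{sub:qp} and Lemma~\ref{lem:edge}, $\widehat\Sigma$ is a sum of $d$ edge-dense sets.
Apply Lemma~\ref{lem:sum}.
\end{proof}

\section{Proof of Lemma~\ref{lem:edge}}\label{sec:lemma}
\noindent
By \eqref{eq:sym} we may take $\lambda\ge0$ and $\omega=0$ and consider only the upper edge.
Put $\kappa\coloneqq\kappa(\alpha)$, $r\coloneqq\kappa^4/64$, and $\eta\coloneqq\lambda/r$.
The hypothesis reads $\lambda\le r^2/16$.
Note that $r\le2^{-10}$ and $\eta\le2^{-14}$.

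Consecutive convergents of $\alpha$ have coprime denominators.
So there are infinitely many reduced fractions $p/q$ with
\[
q=2m+1\ge5,\qquad|\alpha-p/q|<q^{-2}.
\]
We fix one of them until the last proof of this section.

\subsection{Two Elementary Estimates}

\begin{lem}\label{lem:sines}
For $1\le n<q$ we have $\prod_{j=1}^n|2\sin(\pi jp/q)|\ge\kappa^n$.
\end{lem}

\begin{proof}
Let $\zeta\coloneqq e^{2\pi ip/q}$.
For $1\le j<q$ we have $|j\alpha-jp/q|<1/q\le\tn{jp/q}$, and so $\kappa^j\le\tn{j\alpha}\le2\tn{jp/q}\le|1-\zeta^j|$.
Hence the power series
\[
F(z)=\sum_{n\ge0}f_nz^n\coloneqq\exp\sum_{j=1}^{q-1}\frac{z^j}{j(1-\zeta^j)}
\]
is majorized by $\exp\sum_{j\ge1}(z/\kappa)^j/j=(1-z/\kappa)^{-1}$; that is, $|f_n|\le\kappa^{-n}$.
On the other hand, $F(\zeta z)=(1-z)F(z)+O(z^q)$.
Comparing coefficients gives $f_n=\prod_{j=1}^n(1-\zeta^j)^{-1}$ for $n<q$.
\end{proof}

\begin{lem}\label{lem:tri}
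Let $J$ be a real tridiagonal $m\times m$ matrix with $J_{k,k+1}=J_{k+1,k}=-\lambda$, whose leading principal minors satisfy $r^k\le P_k\le5^k$ for $1\le k\le m$.
Then $\|J^{-1}e_1\|_{\ell^1}\le2/r$.
\end{lem}

\begin{proof}
Let $x\coloneqq J^{-1}e_1$, $x_{m+1}\coloneqq0$, and $P_0\coloneqq1$.
Gaussian elimination, with $P_{k+1}=J_{k+1,k+1}P_k-\lambda^2P_{k-1}$, turns $Jx=e_1$ into $P_kx_k-\lambda P_{k-1}x_{k+1}=\lambda^{k-1}$ for $1\le k\le m$.
Back substitution gives
\[
x_n=\sum_{k=n}^m\frac{\lambda^{k-1}}{P_{k-1}P_k}\,\lambda^{k-n}P_{n-1}.
\]
Since $\sum_{n=1}^k\lambda^{k-n}5^{n-1}\le6^{k-1}$, we get $\|x\|_{\ell^1}\le r^{-1}\sum_{k\ge1}(6\lambda/r^2)^{k-1}\le2/r$.
\end{proof}

\subsection{The Periodic Operator}
Let $H_q\coloneqq H_{\lambda,p/q,0}$ and $E\coloneqq\max\sigma(H_q)$.
Give the space of real $2q$-periodic sequences the inner product $\langle f,g\rangle=\frac1{2q}\sum_{n=1}^{2q}f(n)g(n)$.
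On this space define
\[
A\coloneqq E-H_q,\qquad L\coloneqq2-\Delta.
\]
Testing $H_q$ on a constant shows that $2\le E\le\|H_q\|\le2+2\lambda$.
Thus $0\le A\le R\coloneqq4+4\lambda\le5$.
By Theorem~\ref{thm:floquet}, the kernel of $A$ is spanned by a positive sequence $u$ of mean $1$, the \textit{ground state}.
Being unique, $u$ is even and $q$-periodic.
Put $M\coloneqq\max u/\min u$.

Since $q$ is odd and coprime to $p$, the sequences
\[
c_0^\pm(n)=(\pm1)^n,\qquad c_k^\pm(n)=\sqrt2(\pm1)^n\cos\frac{2\pi knp}q,\qquad s_k^\pm(n)=\sqrt2(\pm1)^n\sin\frac{2\pi knp}q\qquad(1\le k\le m)
\]
form an orthonormal basis.
They are eigenvectors of $L$, with eigenvalues $\ell_k^\pm\coloneqq2\mp2\cos(2\pi kp/q)$.
Multiplication by $2\cos(2\pi np/q)$ couples the index $k$ to $k-1$ and $k+1$, where $c_{m+1}^\pm=c_m^\pm$ and $s_{m+1}^\pm=-s_m^\pm$.
In this basis, therefore, $A=C_+\oplus S_+\oplus C_-\oplus S_-$ with cosine and sine blocks
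\begin{equation}\label{eq:blocks}
C_\pm=\begin{pmatrix}E\mp2&-\sqrt2\lambda e_1^{\mathsf T}\\-\sqrt2\lambda e_1&J_\pm\end{pmatrix},\qquad S_\pm=J_\pm+2\lambda e_me_m^{\mathsf T}.
\end{equation}
Here $J_\pm$ is the compression of $A$ to the span of $c_1^\pm,\ldots,c_m^\pm$.
It is tridiagonal, with entries $-\lambda$ next to the diagonal.
It is positive definite because this span does not contain $u$.

\begin{lem}\label{lem:minors}
For $1\le n\le m$, the upper left and lower right $n\times n$ minors of $J_\pm$ lie between $(4r/M^2)^n$ and $5^n$.
\end{lem}

\begin{proof}
The upper bound follows from $0\le A\le5$.
For the lower bound, expanding the square and using $Au=0$ shows that
\[
\langle f,Af\rangle=\frac1{2q}\sum_{j=1}^{2q}u(j)u(j+1)\Big(\frac{f(j+1)}{u(j+1)}-\frac{f(j)}{u(j)}\Big)^2\ge(\min u)^2\langle f/u,L(f/u)\rangle.
\]
Fix a sign, and let $I$ be $\{1,\ldots,n\}$ or $\{m-n+1,\ldots,m\}$.
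Let $\Pi$ be the orthogonal projection onto $W\coloneqq\operatorname{span}\{c_k^\pm:k\in I\}$, and define $T:W\to W$ by $Tf\coloneqq\Pi(f/u)$.
Then $T$ is symmetric and $T\ge1/\max u$.
Since $L\ge0$ commutes with $\Pi$, the display gives $\Pi A|_W\ge(\min u)^2\,T(L|_W)T$.
Taking determinants,
\[
\det(\Pi A|_W)\ge M^{-2n}\prod_{k\in I}\ell_k^\pm.
\]
Now $\ell_k^\pm\ge\frac14\ell_k^+\ell_k^-=\sin^2(\pi jp/q)$ both for $j=2k$ and for $j=q-2k$.
Use the first choice for the first set $I$ and the second choice for the second.
In either case $j$ runs through distinct elements of $\{1,\ldots,2n\}$.
By Lemma~\ref{lem:sines},
\[
\prod_{k\in I}\ell_k^\pm\ge\prod_{j=1}^{2n}\sin^2(\pi jp/q)\ge(\kappa/2)^{4n}=(4r)^n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ground}
The entries $(J_\pm^{-1})_{11}$ and $(J_\pm^{-1})_{mm}$ are at most $2/r$, and $\|u-1\|_\infty\le4\eta$.
\end{lem}

\begin{proof}
Suppose first that $M\le2$.
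By Lemma~\ref{lem:minors}, we may apply Lemma~\ref{lem:tri} to $J_\pm$, and also to $J_\pm$ with its indices reversed.
This bounds the entries.
Write $u=1+\sum_{k=1}^mx_kc_k^+$.
By \eqref{eq:blocks}, $Au=0$ implies $J_+x=\sqrt2\lambda e_1$.
Hence $\|u-1\|_\infty\le\sqrt2\|x\|_{\ell^1}\le4\eta$, and in particular $M\le(1+4\eta)/(1-4\eta)<2$.

We have shown that $M\ne2$ for every $\lambda\in[0,r^2/16]$.
Since the top eigenvalue is simple, $M$ depends continuously on $\lambda$, and $M=1$ at $\lambda=0$.
So the supposition $M\le2$ holds throughout.
\end{proof}

\subsection{The Total Length of the Gaps}

\begin{lem}\label{lem:gaps}
Let $G\coloneqq\{s\in(0,R]:E-s\notin\sigma(H_q)\}$.
Then $\int_Gds/s\le10\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:blocks} and subsection~\ref{sub:count}, the four functions
\[
\xi_1\coloneqq N_{J_+}-N_{S_+},\qquad\xi_2\coloneqq N_{J_-}-N_{S_-},\qquad\xi_3\coloneqq N_{C_-}-N_{J_-},\qquad\xi_4\coloneqq N_{J_+}-(N_{C_+}-1)
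\]
are nonnegative.
Their sum is $2N_{J_+}+2N_{C_-}+1-N_A$.
By Theorem~\ref{thm:floquet}(i), $N_A$ is even on $G$.
So on $G$ the sum is odd, hence at least $1$.
It therefore suffices to bound the integrals $I_j\coloneqq\int_0^R\xi_j(s)\,ds/s$, which we compute by \eqref{eq:logdet}.

First, $I_1$ and $I_2$ are the numbers
\[
\log\frac{\det S_\pm}{\det J_\pm}=\log\big(1+2\lambda(J_\pm^{-1})_{mm}\big)\le4\eta.
\]
Next, by the Schur complement formula and $E\ge2$,
\[
I_3=\log\frac{R\det J_-}{\det C_-}=\log\frac{4+4\lambda}{E+2-2\lambda^2(J_-^{-1})_{11}}\le\log\frac{1+\lambda}{1-\lambda}\le3\lambda\le\eta.
\]
Finally, $N_{C_+}-1$ counts the $m$ nonzero eigenvalues of $C_+$; let $Q$ be their product.
The adjugate of $C_+$ is $Q$ times the orthogonal projection onto the span of $u$.
Its upper left entry gives $\det J_+=Q\langle c_0^+,u\rangle^2/\|u\|^2=Q/\|u\|^2$.
Hence
\[
I_4=\log\frac Q{\det J_+}=\log\big(1+\|u-1\|^2\big)\le16\eta^2\le\eta.\qedhere
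\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $H\coloneqq H_{\lambda,\alpha,0}$, $\Sigma\coloneqq\sigma(H)$, and $\Sigma_q\coloneqq\sigma(H_q)$.
The diameter of $\Sigma$ is at most $4+4\lambda\le5$.
Fix $0<t\le4$.
Lemma~\ref{lem:gaps} gives $|G\cap(0,t]|\le10\eta t$, so
\begin{equation}\label{eq:periodic}
|\Sigma_q\cap[\Sigma_q^+-t,\Sigma_q^+]|\ge(1-10\eta)t\ge\tfrac34t.
\end{equation}

It remains to let $q\to\infty$.
For $x\in\Sigma_q$, take $\psi$ as in Theorem~\ref{thm:floquet}(ii) with $\|\psi\|_\infty=1$.
Let $\phi$ equal $\psi$ on $[1,lq]$ and $0$ elsewhere, where $l\coloneqq\lfloor\sqrt q\rfloor$.
In $\ell^2(\Z)$ we have $\|\phi\|\ge\sqrt l$ and $\|(H_q-x)\phi\|\le2$.
On $[1,lq]$ the potentials of $H$ and $H_q$ differ by at most $4\pi\lambda l/q$.
Therefore
\[
\sup_{x\in\Sigma_q}\operatorname{dist}(x,\Sigma)\le2/\sqrt l+4\pi\lambda l/q\to0.
\]
Also $H_q\to H$ strongly, so $\liminf\Sigma_q^+\ge\Sigma^+$, and hence $\Sigma_q^+\to\Sigma^+$.
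Consequently every open neighborhood of $\Sigma\cap[\Sigma^+-t,\Sigma^+]$ contains the set in \eqref{eq:periodic} for large $q$.
By outer regularity, $|\Sigma\cap[\Sigma^+-t,\Sigma^+]|\ge\frac34t$.
\end{proof}

\noindent
The proof of Theorems~\ref{thm:T} and~\ref{thm:main} is now complete.

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}
\noindent
This section is independent of Section~\ref{sec:lemma}.
Let $\Sigma$ be the spectrum of $\Delta+v(n\alpha+\omega)$.
For a function $f$ on $\T^b$, write $[f]$ for its mean and $f_\pm\coloneqq f(\cdot\pm\alpha)$.
Put $y(\theta)\coloneqq2-2\cos\theta$, $\gamma\coloneqq(400\sum_{k\ne0}|k|^{-b-1})^{-1}$, and
\[
\Theta\coloneqq\big\{\theta\in(0,\pi):\tn{k\cdot\alpha+\theta/\pi}\ge\gamma|k|^{-b-1}\tn{k\cdot\alpha}\text{ for all }k\ne0\big\}.
\]
Let $0<t\le\pi$.
If the $k$-th condition fails at some $\theta<t$, then $\tn{k\cdot\alpha}\le2t/\pi$, so it fails on a set of measure at most $4\gamma t|k|^{-b-1}$.
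Thus $|(0,t)\setminus\Theta|\le t/100$.
Since $dy/d\theta\le2t$ on $(0,t)$ and $y(t)\ge2t^2/5$, we obtain
\begin{equation}\label{eq:theta}
|y(\Theta)\cap(0,s)|\ge\tfrac{19}{20}s\qquad(0<s\le4).
\end{equation}

\begin{lem}\label{lem:bloch}
Let $\delta>0$, and let $\|v\|_h$ be sufficiently small in terms of $b,c,\tau,h,\delta$.
For every $\theta\in\Theta$ there are $E=E(\theta)\in\Sigma$ and a continuous $u:\T^b\to\mathbb{C}$ with $\|u-1\|_\infty\le\delta$ and
\[
H_\theta u\coloneqq e^{i\theta}u_++e^{-i\theta}u_-+vu=Eu.
\]
\end{lem}

\begin{proof}
The constants $B,C,\delta_0$ below depend only on $b,c,\tau,h$.
The norms $\|\cdot\|_s$ are submultiplicative.
Define $\nabla f\coloneqq f_+-f$ and $Df\coloneqq e^{i\theta}f-e^{-i\theta}f_-$.
On the Fourier mode $k\ne0$ these operators act by factors of modulus $2|\sin(\pi k\cdot\alpha)|$ and $2|\sin(\theta+\pi k\cdot\alpha)|$.
Both are at least $\gamma c|k|^{-\nu}$, where $\nu\coloneqq\tau+b+1$.
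Let $\nabla^{-1}$ and $D^{-1}$ invert them on these modes and vanish on constants.
From $\|\cdot\|_s$ to $\|\cdot\|_{s-l}$, both inverses have norm at most $Cl^{-\nu}$.

\textit{One step.}
Suppose that $H_\theta u=(E+\rho)u$ with $E\in\mathbb{C}$, $\|u-1\|_s\le\delta_0\le\frac12$, and $h/2\le s\le h$.
Put $a\coloneqq1/(uu_+)$.
We seek constants $g_0,e$ such that $g\coloneqq g_0+D^{-1}((e-\rho)u^2)$ satisfies $Dg=(e-\rho)u^2$ and $[ag]=0$.
These conditions are
\[
\begin{pmatrix}2i\sin\theta&-[u^2]\\ {[a]}&[aD^{-1}(u^2-1)]\end{pmatrix}\begin{pmatrix}g_0\\e\end{pmatrix}=\begin{pmatrix}-[\rho u^2]\\ {[aD^{-1}(\rho u^2)]}\end{pmatrix}.
\]
The determinant is within $C\delta_0$ of $1$.
So for small $\delta_0$ there is a solution with $|g_0|+|e|\le C\|\rho\|_s$.
Then $w\coloneqq\nabla^{-1}(ag)$ satisfies $\|w\|_{s-l}\le Cl^{-2\nu}\|\rho\|_s$ for $0<l\le h/2$, and
\[
u\,\big(H_\theta(uw)-wH_\theta u\big)=D(uu_+\nabla w)=Dg=(e-\rho)u^2.
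\]
If $\|w\|_{s-l}\le\frac12$, it follows that $H_\theta\tilde u=(\tilde E+\tilde\rho)\tilde u$ with
\[
\tilde u\coloneqq u(1+w),\qquad\tilde E\coloneqq E+e,\qquad\tilde\rho\coloneqq\frac{(\rho-e)w}{1+w}.
\]

\textit{Iteration.}
Start from $(u_0,E_0,\rho_0)=(1,2\cos\theta,v)$, and let $s_j\coloneqq(1+2^{-j})h/2$ and $\epsilon_j\coloneqq\|\rho_j\|_{s_j}$.
By the step above there is $B\ge2$ such that, whenever $\|u_j-1\|_{s_j}\le\delta_0$ and $B^{j+1}\epsilon_j\le\frac12$,
\[
|E_{j+1}-E_j|+\|u_{j+1}-u_j\|_{s_{j+1}}\le B^{j+1}\epsilon_j,\qquad\epsilon_{j+1}\le B^{j+1}\epsilon_j^2.
\]
The numbers $x_j\coloneqq B^{j+2}\epsilon_j$ then satisfy $x_{j+1}\le x_j^2$.
We may assume $x_0=B^2\|v\|_h\le\delta\le\delta_0$.
By induction $x_j\le2^{-j}\delta$, the $j$-th increment is at most $2^{-j-1}\delta$, and both conditions persist.
So $(u_j,E_j)$ converges uniformly to a solution $(u,E)$ with $\|u-1\|_\infty\le\delta$.
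The sequence $e^{in\theta}u(n\alpha+\omega)$ solves the eigenvalue equation at energy $E$ and has modulus in $[\frac12,\frac32]$.
Its truncations are approximate eigenvectors, so $E\in\Sigma$.
\end{proof}

\begin{lem}\label{lem:compare}
If $\delta$ is a sufficiently small absolute constant, then for all $\theta\le\theta'$ in $\Theta$,
\[
\Sigma^+-E(\theta)\le\tfrac{11}{10}\,y(\theta),\qquad E(\theta)-E(\theta')\ge\tfrac9{10}\big(y(\theta')-y(\theta)\big).
\]
\end{lem}

\begin{proof}
The function $\mu\coloneqq e^{i\theta}u_+/u=e^{i\theta}+O(\delta)$ satisfies
\begin{equation}\label{eq:riccati}
\mu+1/\mu_-+v=E(\theta).
\end{equation}
The imaginary part of \eqref{eq:riccati} says that $|u|^2\im\mu$ is invariant under translation by $\alpha$, so it is constant.
The function $\varphi\coloneqq\Arg u_+-\Arg u$ has mean zero.
Hence it vanishes at some point, and there $\im\mu=|\mu|\sin\theta$.
It follows that $\im\mu=(1+O(\delta))\sin\theta>0$ everywhere.
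By continuity $\Arg\mu=\theta+\varphi$ everywhere, so $[\Arg\mu]=\theta$.

For the first inequality, note that $|\mu|-\re\mu=(1+O(\delta))(1-\cos\theta)$.
This is immediate for $\theta\ge\pi/2$, and otherwise follows on writing the left side as $(\im\mu)^2/(|\mu|+\re\mu)$.
In the quadratic form of the operator use $2|f(n)f(n+1)|\le|\mu||f(n)|^2+|\mu|^{-1}|f(n+1)|^2$, with $\mu$ evaluated at $n\alpha+\omega$.
Together with the real part of \eqref{eq:riccati} this gives
\[
\Sigma^+\le\sup\Big(|\mu|+\frac1{|\mu_-|}+v\Big)=E(\theta)+\sup\Big(|\mu|-\re\mu+\frac{|\mu_-|-\re\mu_-}{|\mu_-|^2}\Big)=E(\theta)+(1+O(\delta))y(\theta).
\]

For the second, let $\theta<\theta'$, let $\mu'$ correspond to $\theta'$, and put $z\coloneqq\mu-\overline{\mu'}$ and $s\coloneqq E(\theta)-E(\theta')$.
By \eqref{eq:riccati}, $(z-s)\mu_-=z_-\cdot(1/\overline{\mu'_-})$.
All four factors lie in the upper half-plane, so $\Arg(z-s)+\Arg\mu_-=\Arg z_-+\Arg\mu'_-$.
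Taking means,
\[
[\Arg(z-s)-\Arg z]=\theta'-\theta.
\]
Thus $s>0$, and at some point of $\T^b$ the horizontal segment from $z-s$ to $z$ subtends an angle at least $\theta'-\theta$ at the origin.
That angle is at most $2\arctan(s/(2\im z))$.
Hence
\[
s\ge2\im z\,\tan\frac{\theta'-\theta}2=(1+O(\delta))\,2(\sin\theta+\sin\theta')\tan\frac{\theta'-\theta}2=(1+O(\delta))\big(y(\theta')-y(\theta)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Choose $\varepsilon\le\frac12$ so that both lemmas apply.
Then $\Sigma$ has diameter at most $5$.
Let $0<t\le4$.
By Lemma~\ref{lem:compare}, the energies $E(\theta)$ with $\theta\in\Theta$ and $y(\theta)<\frac{10}{11}t$ lie in $\Sigma\cap[\Sigma^+-t,\Sigma^+]$, and the map $E(\theta)\mapsto y(\theta)$ is well defined and $\frac{10}9$-Lipschitz.
By \eqref{eq:theta},
\[
|\Sigma\cap[\Sigma^+-t,\Sigma^+]|\ge\tfrac9{10}\cdot\tfrac{19}{20}\cdot\tfrac{10}{11}\,t>\tfrac34t.
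\]
Replacing $v$ by $-v$ replaces $\Sigma$ by $-\Sigma$, which gives the lower edge.
The assertion about separable operators follows from subsection~\ref{sub:qp} and Lemma~\ref{lem:sum}.
\end{proof}

\end{document}
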